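\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\textnormal{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\cP}{\mathcal{P}}

\title{Approximation Algorithms for Directed Fault-Tolerant Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding a sparsest $f$-fault-tolerant $k$-spanner of an unweighted directed graph on $n$ vertices, under vertex or edge faults. Without faults the problem has an $\tilde O(\sqrt n)$-approximation. With faults, the ratio known for general stretch, due to Dinitz and Krauthgamer~\cite{DK11a}, is $n^{2/3}$ times a factor exponential in $\min\{f,k\}$, and it is trivial already for $f=k=\log n$. Dinitz and Zhang~\cite{DZ16} removed the dependence on $f$ for $k\in\{3,4\}$ by allowing a loss in the number of faults tolerated. We remove the exponential dependence for every stretch.
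\begin{itemize}
\item For every $\eps>0$ we obtain the ratio $n^{1/2+\eps}(fk)^{O(1/\eps)}$, which gives $n^{1/2+o(1)}$ whenever $fk=n^{o(1)}$. We also obtain the ratio $\tilde O(kn^{7/8})$ for all $f$. Both hold in time $k^f\poly(n)$ with no loss in fault tolerance, and in polynomial time if the output need only tolerate $\lfloor f/k\rfloor$ faults.
\item One of these two concessions is necessary. An $n^{1-\eps}$-approximation is NP-hard for every fixed $k\ge5$ under vertex faults and $k\ge4$ under edge faults; for smaller $k$ our algorithm needs neither concession. Under the Unique Games Conjecture, the factor $k$ lost in fault tolerance is optimal up to a constant.
\end{itemize}
The main tool is a sparse subgraph that, after any $f$ faults, preserves the lengths of all short paths between prescribed pairs, except for paths that meet a small set of vertices depending on the faults.
\end{abstract}

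\section{Introduction}

A spanner of a graph is a subgraph in which no distance grows by more than a prescribed factor~\cite{PS89}. Spanners are used as sparse substitutes for communication networks, and this leads to the requirement that they keep working when a few nodes or links fail~\cite{CLPR09}. For undirected graphs, sparse fault-tolerant spanners always exist and their worst-case size is well understood. Directed graphs behave differently: a complete bipartite graph oriented from one side to the other has no proper spanner of any stretch. The meaningful goal for a digraph is therefore to approximate the sparsest spanner that it has.

We consider the Directed Fault-Tolerant Spanner problem. We are given a simple digraph $G=(V,E)$ on $n$ vertices with unit edge lengths, a stretch $k\ge2$, and a number of faults $1\le f<n$. A subgraph $H\subseteq G$ is an \emph{$f$-fault-tolerant ($f$-FT) $k$-spanner} if
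\[
d_{H-F}(u,v)\le k\cdot d_{G-F}(u,v)
\]
for every fault set $F$ with $|F|\le f$ and all vertices $u,v$ of $G-F$. There are two models:
\begin{itemize}
\item \emph{Vertex faults:} $F$ ranges over subsets of $V$.
\item \emph{Edge faults:} $F$ ranges over subsets of $E$.
\end{itemize}
The objective is to minimize the number of edges of $H$; we write $\opt_f$ for the optimum. A \emph{bicriteria} algorithm is also compared with $\opt_f$, but its output may tolerate fewer than $f$ faults.

Without faults, Berman {\em et al.}~\cite{BBMRY13} gave an $O(\sqrt n\log n)$-approximation for every stretch. The fault-tolerant problem was first approximated by Dinitz and Krauthgamer~\cite{DK11a}. For general $k$ and fixed $\eps>0$, their polynomial-time algorithm tolerates $f/((1+\eps)k)$ faults and has ratio
\begin{equation}\label{eq:dk}
O\Big(\Big(f\cdot\frac{(k+f)^{k+f}}{f^fk^k}\cdot n\log n\Big)^{2/3}\Big).
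\end{equation}
The fraction in~\eqref{eq:dk} is at least $\binom{k+f}{k}$. It equals $n^2$ when $f=k=\log_2 n$, so that the guarantee is then weaker than that of returning $G$. The corresponding exponential factor for undirected graphs was eliminated soon after it appeared~\cite{CLPR09,DK11b}. For directed graphs, to our knowledge,~\eqref{eq:dk} is still the best published bound for $k\ge5$.

\begin{question}\label{q:poly}
Can directed fault-tolerant spanners be approximated with a polynomial dependence on $f$ and $k$, and with a dependence on $n$ close to the $\sqrt n$ known without faults?
\end{question}

More is known for small stretch. For $k=2$ there is an $O(\log n)$-approximation for every $f$~\cite{DK11b}. Dinitz and Zhang~\cite{DZ16} identified the dependence on $f$ as one of the main gaps in the approximability of spanners, and gave bicriteria algorithms for $k\in\{3,4\}$ whose ratios do not depend on $f$. For larger fixed $k$, combining~\eqref{eq:dk} with the easy $n/(f+1)$-approximation (Lemma~\ref{lem:degree}) gives only $n^{1-\Theta(1/k)}$.

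\begin{question}\label{q:indep}
Is there an absolute constant $c>0$ such that every fixed stretch admits an $O(n^{1-c})$-approximation for all $f$? If so, is a loss in fault tolerance necessary?
\end{question}

\subsection{Results and Techniques}

We answer both questions. All our results hold in both fault models, and Table~\ref{tab:results} compares them with earlier work.

\paragraph{Algorithms for general stretch:} For an integer $t\ge2$, let
\begin{equation}\label{eq:rho}
\rho_t:=k^{t/2}\,(f+1)^{t/2-1}\,n^{1/2+1/t}\ln n .
\end{equation}

\begin{theorem}\label{thm:main}
For every $t\ge2$ there are two randomized algorithms, each of which returns a subgraph $H$ that has $O(\min\{\rho_t,n/(f+1)\})\cdot\opt_f$ edges with probability at least $1-1/n$.
\begin{enumerate}
\item[(a)] The first returns an $f$-FT $k$-spanner in time $k^f\poly(n)$. It runs in time $\poly(n)$ if $k\le4$ under vertex faults, or $k\le3$ under edge faults.
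\item[(b)] The second returns an $\lfloor f/k\rfloor$-FT $k$-spanner in time $\poly(n)$.
\end{enumerate}
The hidden constants and polynomials do not depend on $t$, $k$ or $f$.
\end{theorem}

\begin{corollary}\label{cor:main}
Both algorithms achieve each of the following ratios, where logarithms are to base two:
\begin{enumerate}
\item[(i)] $n^{1/2+\eps}(fk)^{O(1/\eps)}$, for every $\eps\in(0,1)$;
\item[(ii)] $O\big(\sqrt n\log n\cdot4^{\sqrt{\log n\cdot\log(k(f+1))}}\big)$, which is $n^{1/2+o(1)}$ when $fk=n^{o(1)}$;
\item[(iii)] $O\big(kn^{7/8}\sqrt{\log n}\big)$, for every $f$.
\end{enumerate}
\end{corollary}

Part (b) of Theorem~\ref{thm:main} is in the same bicriteria setting as~\eqref{eq:dk}. For $f=k=\log n$ it replaces a trivial ratio by $n^{1/2+o(1)}$. Part (a) has no bicriteria loss, and is polynomial-time whenever $f\log k=O(\log n)$.

\paragraph{Lower bounds:} The superpolynomial running time in (a) and the loss of faults in (b) cannot both be avoided.

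\begin{theorem}\label{thm:hard}
Fix $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] For every fixed $k\ge5$ under vertex faults, and every fixed $k\ge4$ under edge faults, it is NP-hard to find an $f$-FT $k$-spanner with at most $n^{1-\eps}\opt_f$ edges, even when $f\le n^\eps$.
\item[(b)] Assume the Unique Games Conjecture. There is an absolute constant $c>0$ such that, for infinitely many fixed $k$, it is NP-hard to find an $\lfloor f/(ck)\rfloor$-FT $k$-spanner with at most $n^{1-\eps}\opt_f$ edges.
\end{enumerate}
\end{theorem}

Thus, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, a fixed stretch $k$ admits a randomized polynomial-time $n^{1-\Omega(1)}$-approximation for all $f$ if and only if $k\le4$ under vertex faults, and if and only if $k\le3$ under edge faults.

\begin{remark}
We do not claim that the exponents $1/2$ and $7/8$ are optimal. In particular, we do not know whether $n^{1/2+o(1)}$ is attainable when $f$ or $k$ is polynomial in $n$, and our bounds give nothing new for $k\ge n^{1/8}$. For $k\le4$ and bicriteria solutions, we do not improve on the specialized algorithms of~\cite{DK11b,DZ16}.
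\end{remark}

\begin{table}[ht]
\centering
{\renewcommand{\arraystretch}{1.4}\small
\begin{tabular}{c|c|c|c}\toprule
{\bf Stretch} & {\bf Approx.} & {\bf Faults tolerated} & {\bf Note}\\ \midrule\midrule
any & $O(\sqrt n\log n)$~\cite{BBMRY13} & $f=0$ only & \\
$2$ & $O(\log n)$~\cite{DK11b} & $f$ & \\
$3,4$ & independent of $f$~\cite{DZ16} & bicriteria & \\
any & see~\eqref{eq:dk}~\cite{DK11a} & $f/((1+\eps)k)$ & exponential in $\min\{f,k\}$\\ \midrule
any & $n^{1/2+\eps}(fk)^{O(1/\eps)}$, $\tilde O(kn^{7/8})$ [Here] & $\lfloor f/k\rfloor$ & polynomial time\\
any & $n^{1/2+\eps}(fk)^{O(1/\eps)}$, $\tilde O(kn^{7/8})$ [Here] & $f$ & time $k^f\poly(n)$\\ \midrule
$k\ge5$ & $n^{1-\eps}$ [Here] & $f$ & NP-hard\\
large fixed $k$ & $n^{1-\eps}$ [Here] & $\lfloor f/(ck)\rfloor$ & UG-hard\\ \bottomrule
\end{tabular}}
\caption{Approximability of directed fault-tolerant spanners under vertex faults.}
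\label{tab:results}
\end{table}

\paragraph{Techniques:} The algorithms of~\cite{DK11a,BBMRY13} buy shortest-path trees into and out of randomly sampled roots. This takes care of every edge whose short detours cover many vertices, and the other edges are handled by rounding a linear program. With faults, each tree has to be replaced by a fault-tolerant distance preserver, and this is where the exponential factor arises. Take a complete binary out-tree of depth $f$ and join each leaf to each of $n/2$ sinks. Failing the siblings of the vertices on one root-to-leaf path leaves only that leaf reachable, so a preserver for the root needs all $2^fn/2$ edges into the sinks (cf.~\cite{BCR16}).

In this example, every surviving path from the root passes through the same few vertices. We show in Section~\ref{sec:preserver} that this is the only obstruction. We construct a subgraph with fewer than $2k^{t-1}$ edges per prescribed pair which, after the faults $F$, preserves the length of every short path between such a pair that stays away from an exceptional set $X_F$ of $O(k(f+1)^{t-1}n^{2/t})$ vertices. The construction branches on which element of a stored path fails, as in the fault-tolerant trees of Chechik {\em et al.}~\cite{CCFK17}. It stops using a vertex once too many stored paths pass through it, as in the dynamic shortest-path algorithm of Probst Gutenberg and Wulff-Nilsen~\cite{PW20}. Applying the second rule inside every branch makes the number of pairs drop by a factor $n^{2/t}$ per level. The depth is then less than $t$, however large $f$ is.

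It remains to deal with the exceptional vertices, which may be the only way to satisfy a demand. We use the \emph{antispanners} of~\cite{BBMRY13}, which are sets of edges that meet all short detours. In Section~\ref{sec:framework} we show that, once the preserver is bought, every unsatisfied demand has an antispanner specified by distance labels on $X_F$ and about $\sqrt n$ further vertices, up to lower-order factors. So the remaining task is a hitting set problem in which the logarithm of the number of sets is small. We solve it by iterative reweighting~\cite{Cla95,BG95}.

\subsection{Related Work}

\paragraph{Undirected Fault-Tolerant Spanners:} Chechik {\em et al.}~\cite{CLPR09} gave the first constructions for general graphs, with size exponential in $f$ under vertex faults. Dinitz and Krauthgamer~\cite{DK11b} made the dependence polynomial, and Bodwin and Patel~\cite{BP19} obtained the bound $O(f^{1-1/j}n^{1+1/j})$ for stretch $2j-1$. These absolute bounds have no directed analogue. An edge left out of a fault-tolerant spanner has many disjoint short detours in it. The path-peeling argument behind this fact was used by Dinitz and Robelle~\cite{DR20} to construct spanners in polynomial time, and by Chekuri {\em et al.}~\cite[Observation~1]{CJMV25} for streaming network design. We use it for Theorem~\ref{thm:main}(b).

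\paragraph{Preservers and Length-Bounded Cuts:} Exact fault-tolerant distance preservers have been studied in~\cite{PP13,BGPV17}; already for one source their worst-case size approaches $n^2$ as $f$ grows. Short replacement paths can also be covered by random subgraphs~\cite{WY13}, but the number of subgraphs must be exponential in $\min\{f,k\}$~\cite{KP21}. Deciding whether a subgraph is a fault-tolerant spanner is a length-bounded cut problem. That problem is polynomial for small length bounds~\cite{LNP78,MM10} and hard for larger ones~\cite{BEH10,Lee17}, and our lower bounds are reductions from it.

\section{Preliminaries}\label{sec:prelim}

We identify a subgraph with its edge set, write $\opt=\opt_f$, and assume $n\ge3$ and $E\neq\emptyset$. A \emph{fault set} is a set of at most $f$ vertices or at most $f$ edges, according to the model. Paths are directed and simple, and $|P|$ is the number of edges of $P$. A path is \emph{short} if $|P|\le k$.

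The \emph{elements} of a path are its interior vertices in the vertex model, and its edges in the edge model. A short path has at most $k$ elements. A path of $G$ whose ends survive $F$ lies in $G-F$ exactly when none of its elements is in $F$.

A \emph{demand} is a pair $(e,F)$, where $F$ is a fault set and $e=(u,v)$ is an edge of $G-F$. A subgraph $H$ \emph{violates} this demand if $d_{H-F}(u,v)>k$. By concatenating detours along shortest paths, $H$ is an $f$-FT $k$-spanner if and only if it violates no demand.

Let $W$ be the set of vertices whose in-degree or out-degree in $G$ exceeds $f$. Let $E_0$ be the set of edges with at least one end outside $W$.

\begin{lemma}\label{lem:degree}
We have $|E_0|\le\opt$, \ $|W|\le2\,\opt/(f+1)$, and $|E|\le\frac n{f+1}\opt$.
\end{lemma}
\begin{proof}
Let $H^*$ be an optimal solution. Suppose that $(u,v)\in E\setminus H^*$ and that $u$ has at most $f$ outgoing edges in $H^*$. Failing these edges, or their heads, disconnects $u$ from $v$ in $H^*$ while $(u,v)$ survives. This is impossible. So a vertex of out-degree $d$ in $G$ has out-degree at least $\min\{d,f+1\}$ in $H^*$, and the same holds for in-degrees. It follows that $E_0\subseteq H^*$ and that each vertex of $W$ is incident with at least $f+1$ edges of $H^*$. The last claim follows by summing $\min\{d,f+1\}\ge d(f+1)/n$ over all out-degrees.
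\end{proof}

\section{Fault-Tolerant Preservers with Exceptions}\label{sec:preserver}

\begin{definition}
A path with at least one edge \emph{dodges} a set $X\subseteq V$ if none of its interior vertices and at most one of its two ends lie in $X$.
\end{definition}

A path that dodges $X$ dodges every subset of $X$, and it contains no edge with both ends in $X$. Fix an integer $t\ge2$ and let $D:=\lceil n^{2/t}\rceil$. This section proves the following theorem.

\begin{theorem}\label{thm:preserver}
For every set $\cP$ of ordered pairs of distinct vertices, there is a subgraph $B'\subseteq G$ with at most $2k^{t-1}|\cP|$ edges and the following property. For every fault set $F$ there is a set $X_F\subseteq V$ with
\[
|X_F|\le(k+1)(f+1)^{t-1}D
\]
such that, whenever $(a,b)\in\cP$ and $P$ is a short $a$-$b$ path in $G-F$ that dodges $X_F$, we have $d_{B'-F}(a,b)\le|P|$. The subgraph $B'$, and the set $X_F$ for a given $F$, can be computed in time $k^t\poly(n)$.
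\end{theorem}

\subsection{The Construction}

We build a rooted tree of depth at most $t-1$. Each node $\nu$ has a set $J_\nu$ of elements that are presumed to have failed, a set $\cP_\nu$ of pairs that it is responsible for, and a set $C_\nu$ of congested vertices. The tree is created by the call $\textsc{Build}(\emptyset,\cP,0)$ to Algorithm~\ref{alg:build}.

\begin{algorithm}[ht]
\caption{$\textsc{Build}(J,\cP',i)$}
\label{alg:build}
Create a node $\nu$ of depth $i$ with $J_\nu=J$ and $\cP_\nu=\cP'$\;
\If{$i=t-1$}{
  $C_\nu\gets$ the set of all vertices that occur in pairs of $\cP_\nu$\;
  \Return\;
}
$C_\nu\gets\emptyset$, and $\load(w)\gets0$ for all $w\in V$\;
\For{$(a,b)\in\cP_\nu$, in any order}{
  \If{$G-J_\nu$ has a short $a$-$b$ path that dodges $C_\nu$}{
    Store a shortest such path as $Q_\nu(a,b)$\;
    Increase $\load(w)$ by one for each vertex $w$ of $Q_\nu(a,b)$\;
    $C_\nu\gets\{w:\load(w)\ge D^{t-i-1}\}$\;
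  }
}
\For{each $z$ that is an element of a path stored at $\nu$}{
  Create a child of $\nu$ by $\textsc{Build}\big(J_\nu\cup\{z\},\ \{(a,b): z\text{ is an element of }Q_\nu(a,b)\},\ i+1\big)$\;
}
\end{algorithm}

From now on $C_\nu$ denotes the final value of this set. We let $B'$ be the union of all stored paths, and for a fault set $F$ we let
\[
X_F:=\bigcup_{\nu\,:\,J_\nu\subseteq F}C_\nu .
\]

\subsection{Analysis}

\begin{lemma}\label{lem:node}
Every node $\nu$ of depth $i$ satisfies $|\cP_\nu|\le D^{t-i}$ and $|C_\nu|\le(k+1)D$.
\end{lemma}
\begin{proof}
At the root, $|\cP|\le n^2\le D^t$. Consider a node $\nu$ of depth $i<t-1$ and put $\tau=D^{t-i-1}$. Suppose that at some moment $\tau$ of the paths stored at $\nu$ have $z$ as an element. If $z$ is a vertex, it is now in $C_\nu$. If $z$ is an edge, both of its ends are now in $C_\nu$. All paths stored later at $\nu$ dodge the current set $C_\nu$, so none of them has $z$ as an element. Hence every child of $\nu$ receives at most $\tau$ pairs, and the first bound follows by induction.

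The loads at $\nu$ sum to at most $(k+1)|\cP_\nu|\le(k+1)D\tau$, so at most $(k+1)D$ vertices reach load $\tau$. At a node of depth $t-1$ we have $|C_\nu|\le2|\cP_\nu|\le2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preserver}]
A pair in $\cP_\nu$ is passed to at most $k$ children of $\nu$, so it belongs to at most $k^i$ nodes of depth $i$. The paths stored for it have at most $\sum_{i=0}^{t-2}k^{i+1}\le2k^{t-1}$ edges in total. The same count bounds the running time, since each path is found by one breadth-first search.

Fix a fault set $F$. The children of a node correspond to distinct elements, so at most $f^i$ nodes of depth $i$ have $J_\nu\subseteq F$. Since $\sum_{i=0}^{t-1}f^i\le(f+1)^{t-1}$, Lemma~\ref{lem:node} gives the bound on $|X_F|$.

Now let $(a,b)$ and $P$ be as in the statement. Choose a deepest node $\nu$ with $J_\nu\subseteq F$ and $(a,b)\in\cP_\nu$; the root is one such node. The depth of $\nu$ is less than $t-1$, because otherwise both $a$ and $b$ would lie in $C_\nu\subseteq X_F$. The path $P$ lies in $G-J_\nu$ and dodges every subset of $C_\nu$. It was therefore a candidate when $(a,b)$ was processed at $\nu$, so $Q=Q_\nu(a,b)$ exists and $|Q|\le|P|$. If an element $z$ of $Q$ belonged to $F$, the child of $\nu$ for $z$ would contradict the choice of $\nu$. Thus $Q$ lies in $B'-F$.
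\end{proof}

\section{A Framework for Approximating Fault-Tolerant Spanners}\label{sec:framework}

In this section we prove Theorem~\ref{thm:main}. The two algorithms differ only in how they check a candidate solution. A \emph{tester} takes a subgraph $H$ and either accepts it or returns a demand that $H$ violates. We give the testers in Section~\ref{sec:testers}; everything before that holds for any tester.

\begin{theorem}\label{thm:framework}
There is a randomized algorithm that runs in polynomial time, makes polynomially many calls to a tester, and returns either $G$ or a subgraph accepted by the tester. With probability at least $1-1/n$ its output has $O(\min\{\rho_t,n/(f+1)\})\cdot\opt$ edges.
\end{theorem}

\subsection{The Algorithm}

Write $\rho=\rho_t$. If $\rho\ge n/(f+1)$ we return $G$, which is good enough by Lemma~\ref{lem:degree}. So assume that $\rho<n/(f+1)$. Since $\rho\ge k^{t/2}\sqrt n$, this implies $k^t<n$ and hence $\rho\ge k^t$. We use the parameters
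\[
\xi:=(k+1)(f+1)^{t-1}D+2,\qquad
\sigma:=\Big\lceil\frac{\rho(f+1)}{k^{t-1}}\Big\rceil,\qquad
\theta:=\frac{6\xi n\ln n}{\sigma},\qquad
s:=\xi+\lfloor\theta\rfloor .
\]
Note that $\xi\ge\max\{f,14\}$. The quantity rounded in the definition of $\sigma$ lies between $1$ and $n$. Therefore $\sigma\le2\rho(f+1)/k^{t-1}$ and $\sigma\le n$, and the latter gives $\theta\ge\xi$. As $\xi\le4k(f+1)^{t-1}n^{2/t}$, we obtain
\begin{equation}\label{eq:s}
s\ln n\le2\theta\ln n\le\frac{48\,k^t(f+1)^{t-2}n^{1+2/t}\ln^2n}{\rho}=48\rho .
\end{equation}

We next define the family of edge sets that the algorithm tries to hit.

\begin{definition}\label{def:labeling}
A \emph{labeling} is a triple $\lambda=(F,U,\pi)$, where $F$ is a fault set, $U\subseteq V$, and $\pi:U\to\{0,1,\dots,k+1\}$. Its \emph{size} is $|U|$. It determines two sets.
\begin{itemize}
\item $A(\lambda)$ is the set of edges $(y,w)$ of $G-F$ with $y,w\in U$ and $\pi(w)\ge\pi(y)+2$.
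\item $Z(\lambda)$ is the set of vertices $w\notin U$ for which there are $a,b\in U$, an $a$-$w$ path $P_1$ and a $w$-$b$ path $P_2$, both in $G-F$ and both with no interior vertex in $U$, such that
\[
\pi(a)+|P_1|+|P_2|<\pi(b).
\]
\end{itemize}
\end{definition}

The paths $P_1$ and $P_2$ may intersect, so $Z(\lambda)$ can be computed by breadth-first searches from and to the vertices of $U$. There are at most $n^{2f}$ fault sets, and at most $(n(k+2)+1)^p\le n^{3p}$ pairs $(U,\pi)$ with $|U|\le p$. Consequently,
\begin{equation}\label{eq:count}
\text{for every integer $p\ge f$, there are at most $n^{5p}$ labelings of size at most $p$.}
\end{equation}

Algorithm~\ref{alg:main} first buys a \emph{backbone} $B$, consisting of $E_0$ and a preserver for paths into and out of random roots. It then tries doubling guesses $q$ for $\opt$. Each round adds a fresh weighted sample of edges to $B$, and if the result is rejected, it doubles the weights of a set of edges that the sample missed.

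\begin{algorithm}[ht]
\caption{Approximating a directed fault-tolerant spanner.}
\label{alg:main}
\tcc{Backbone}
$R\gets$ the set of outcomes of $\sigma$ independent uniform draws from $V$\;
$\cP\gets$ all pairs of distinct vertices in $(R\times W)\cup(W\times R)$\;
$B\gets E_0\cup B'$, where $B'$ is given by Theorem~\ref{thm:preserver} for $\cP$\;
\tcc{Reweighting}
\For{$q=1,2,4,\dots$ while $q\le2n^2$}{
  $\omega(e)\gets1$ for all $e\in E$\;
  \For{$\lceil12q\ln n\rceil$ rounds}{
    $S\gets$ the set of outcomes of $\lceil12qs\ln n\rceil$ independent draws from $E$, proportional to $\omega$\;
    $H\gets B\cup S$\;
    \lIf{the tester accepts $H$}{\Return $H$}
    Let $((u,v),F)$ be the violated demand returned by the tester\;
    $\pi(w)\gets\min\{d_{H-F}(u,w),\,k+1\}$ for all $w\in V$, with $\pi(w)=k+1$ if $w$ has failed\;
    $X\gets X_F\cup\{u,v\}$\;
    $U\gets X\cup Z(F,X,\pi|_X)$\;
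    $A\gets A(F,U,\pi|_U)$\;
    Double $\omega(e)$ for every $e\in A$\;
  }
}
\Return $G$\;
\end{algorithm}

Since $k^t<n$ and $s=O(n)$, and all weights have polynomially many bits, the algorithm runs in polynomial time apart from its calls to the tester.

\subsection{Antispanners with Short Descriptions}

We begin with the two properties of the backbone that we need.

\begin{lemma}\label{lem:backbone}
The backbone satisfies $|B|\le(1+16\rho)\opt$. Moreover, let $F$ be a fault set, let $X\supseteq X_F$, and let $r\in R\setminus X$. If $P$ is a short $a$-$b$ path in $G-F$ with $r\in\{a,b\}$ and with no interior vertex in $X$, then $d_{B-F}(a,b)\le|P|$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:preserver} and Lemma~\ref{lem:degree},
\[
|B'|\le2k^{t-1}\cdot2\sigma|W|\le4k^{t-1}\cdot\frac{2\rho(f+1)}{k^{t-1}}\cdot\frac{2\,\opt}{f+1}=16\rho\,\opt,
\]
and $|E_0|\le\opt$.

For the second claim suppose that $a=r$; the case $b=r$ is symmetric. Let $w$ be the last vertex of $P$ that lies in $W\cup\{r\}$. Every edge of $P$ after $w$ has its head outside $W$, so it belongs to $E_0$. If $w=r$ we are done. Otherwise $(r,w)\in\cP$, and the part of $P$ from $r$ to $w$ dodges $X_F$ because $r\notin X$. Theorem~\ref{thm:preserver} replaces this part by a path in $B'-F$ that is no longer.
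\end{proof}

Call $R$ \emph{good} if it intersects $Z(\lambda)$ for every labeling $\lambda$ of size at most $\xi$ with $|Z(\lambda)|>\theta$. The sets $X_F$ depend on $R$, but this definition ranges over all labelings, and the family of sets $Z(\lambda)$ depends only on the input.

\begin{lemma}\label{lem:good}
The set $R$ is good with probability at least $1-n^{-\xi}$.
\end{lemma}
\begin{proof}
A fixed set of more than $\theta$ vertices is missed with probability at most $e^{-\sigma\theta/n}=n^{-6\xi}$. By~\eqref{eq:count} there are at most $n^{5\xi}$ sets to consider.
\end{proof}

The next lemma is the heart of the analysis.

\begin{lemma}\label{lem:anti}
Consider a round of Algorithm~\ref{alg:main} in which the tester rejects $H$. The sets $U$ and $A$ computed in this round have the following properties.
\begin{enumerate}
\item[(i)] $A\cap H=\emptyset$.
\item[(ii)] Every $f$-FT $k$-spanner of $G$ contains an edge of $A$.
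\item[(iii)] If $R$ is good, then $|U|\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z=Z(F,X,\pi|_X)$, so that $U=X\cup Z$.

(i) Every edge $(y,w)$ of $H-F$ satisfies $\pi(w)\le\pi(y)+1$. The set $A$ consists of edges of $G-F$ for which this inequality fails.

(ii) Let $H^*$ be an $f$-FT $k$-spanner, and let $P$ be a short $u$-$v$ path in $H^*-F$. Since $H$ violates the demand, $\pi(v)-\pi(u)=k+1>|P|$. Both $u$ and $v$ lie in $X$. Cut $P$ at all of its vertices in $X$. The increases of $\pi$ over the resulting segments sum to more than $|P|$, so some segment $P'$, from $a\in X$ to $b\in X$, has $\pi(b)-\pi(a)>|P'|$. By Definition~\ref{def:labeling}, each interior vertex of $P'$ lies in $Z$. So all vertices of $P'$ lie in $U$. Summing once more, now over the edges of $P'$, we find an edge $(y,w)$ of $P'$ with $\pi(w)-\pi(y)\ge2$. This edge belongs to $A\cap H^*$.

(iii) We claim that $Z\cap R=\emptyset$. Suppose that $r\in Z\cap R$, and let $a,b,P_1,P_2$ witness that $r\in Z$. Then
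\[
\pi(a)+|P_1|+|P_2|<\pi(b)\le k+1 .
\]
In particular both paths are short, and $\pi(a)\le k$, which means that $\pi(a)=d_{H-F}(u,a)$. We have $r\notin X\supseteq X_F$, and neither path has an interior vertex in $X$. As $B\subseteq H$, Lemma~\ref{lem:backbone} gives $d_{H-F}(a,r)\le|P_1|$ and $d_{H-F}(r,b)\le|P_2|$. Hence
\[
\pi(b)\le d_{H-F}(u,b)\le\pi(a)+|P_1|+|P_2|<\pi(b),
\]
a contradiction. This proves the claim. The labeling $(F,X,\pi|_X)$ has size at most $\xi$ by Theorem~\ref{thm:preserver}. If $R$ is good, the claim forces $|Z|\le\theta$, and so $|U|\le\xi+\lfloor\theta\rfloor=s$.
\end{proof}

\subsection{Bounding the Approximation Ratio}

Call a round \emph{good} if its sample $S$ intersects $A(\lambda)$ for every labeling $\lambda$ of size at most $s$ with $\omega(A(\lambda))\ge\omega(E)/(2q)$. Here $\omega$ denotes the weights at the start of the round.

\begin{lemma}\label{lem:rounds}
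With probability at least $1-1/n$, the set $R$ and all executed rounds are good.
\end{lemma}
\begin{proof}
Condition on everything before a given round. A fixed edge set of weight at least $\omega(E)/(2q)$ is missed by $S$ with probability at most $e^{-12qs\ln n/(2q)}=n^{-6s}$. By~\eqref{eq:count}, the round fails to be good with probability at most $n^{-s}\le n^{-\xi}$. The guesses $q$ sum to at most $4n^2$, so there are at most $52n^3$ rounds. Together with Lemma~\ref{lem:good} and $\xi\ge14$, the total failure probability is at most $53n^{-11}\le1/n$.
\end{proof}

\begin{lemma}\label{lem:stop}
If $R$ and all executed rounds are good, the algorithm returns an accepted subgraph for some guess $q<2\,\opt$.
\end{lemma}
\begin{proof}
Let $q$ be the smallest power of two with $q\ge\opt$, so that $q<2\,\opt\le2n^2$. Suppose that the algorithm reaches this guess and that all of its $T=\lceil12q\ln n\rceil$ rounds end in rejection.

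In each of these rounds, Lemma~\ref{lem:anti}(i) and (iii) show that $A$ comes from a labeling of size at most $s$ and is disjoint from $S$. The round is good, so $\omega(A)<\omega(E)/(2q)$. Thus the total weight grows by a factor of at most $1+1/(2q)$ per round, and it ends up at most $n^2e^{T/(2q)}$.

On the other hand, fix an optimal solution. By Lemma~\ref{lem:anti}(ii), each round doubles the weight of at least one of its at most $q$ edges. Some edge is therefore doubled at least $T/q$ times, and $2^{T/q}\le n^2e^{T/(2q)}$. This says that $(T/q)(\ln2-\tfrac12)\le2\ln n$, which is false because $T/q\ge12\ln n$ and $12(\ln2-\tfrac12)>2$.
\end{proof}

By Lemmas~\ref{lem:backbone}, \ref{lem:rounds} and~\ref{lem:stop} and inequality~\eqref{eq:s}, with probability at least $1-1/n$ the output has at most
\[
|B|+\lceil24\,\opt\cdot s\ln n\rceil=O(\rho)\cdot\opt
\]
edges. This completes the proof of Theorem~\ref{thm:framework}.

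\subsection{Implementing the Tester}\label{sec:testers}

The three testers below rest on known arguments for length-bounded cuts: bounded search~\cite{GT11}, reduction to ordinary cuts~\cite{LNP78,MM10}, and path peeling~\cite{DR20,CJMV25}. We include the proofs for completeness.

\begin{lemma}\label{lem:testers}
There are testers with the following guarantees.
\begin{enumerate}
\item[(i)] It runs in time $k^f\poly(n)$ and accepts only $f$-FT $k$-spanners.
\item[(ii)] For $k\le4$ under vertex faults, or $k\le3$ under edge faults, it runs in polynomial time and accepts only $f$-FT $k$-spanners.
\item[(iii)] It runs in polynomial time and accepts only $\lfloor f/k\rfloor$-FT $k$-spanners.
\end{enumerate}
\end{lemma}
\begin{proof}
Only demands on edges outside $H$ can be violated, so we examine each $e=(u,v)\in E\setminus H$ in turn and accept if no violated demand is found. The sets $F$ that we build consist of elements of $u$-$v$ paths in $H$. Hence $e$ survives them. Every such path has at least one element, since $e\notin H$.

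(i) Start with $F=\emptyset$. If $H-F$ has no short $u$-$v$ path, return $(e,F)$. Otherwise, if $|F|<f$, take one such path and branch on which of its at most $k$ elements to add to $F$. Suppose that $H$ violates $(e,F^*)$. Then $F^*$ contains an element of every path that we take, so some branch stays inside $F^*$ until it finds a violated demand.

(ii) We compute a smallest set of elements that meets all short $u$-$v$ paths of $H$, and return it if it has size at most $f$.

Under vertex faults, every vertex that is both an out-neighbor of $u$ and an in-neighbor of $v$ must be chosen. Delete these vertices. Let $N^+$ and $N^-$ be the remaining out-neighbors of $u$ and in-neighbors of $v$, which are now disjoint, and let $M$ consist of all other remaining vertices except $u$ and $v$. Keep the edges from $u$ to $N^+$ and from $N^-$ to $v$. If $k\ge3$, also keep those from $N^+$ to $N^-$. If $k=4$, also keep those from $N^+$ to $M$ and from $M$ to $N^-$. Every $u$-$v$ path of kept edges is short. Conversely, take a short $u$-$v$ path avoiding the deleted vertices. Its piece from its last vertex in $N^+$ to its next vertex in $N^-$ is the interior of a $u$-$v$ path of kept edges. So it remains to compute a minimum $u$-$v$ vertex cut among the kept edges.

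Under edge faults, create copies $w',w''$ of each vertex $w\notin\{u,v\}$, joined by an edge $(w',w'')$ of infinite capacity. Represent $(u,w)\in H$ by $(u,w')$ and $(w,v)\in H$ by $(w'',v)$. If $k=3$, represent each edge $(y,w)\in H$ with $y,w\notin\{u,v\}$ by $(y',w'')$. These edges have unit capacity. Each edge of $H$ is represented at most once, and the $u$-$v$ paths of the new graph correspond exactly to the short $u$-$v$ paths of $H$. So a minimum $u$-$v$ cut gives the answer.

(iii) Let $g=\lfloor f/k\rfloor$ and start with $F=\emptyset$. Repeat the following $g+1$ times: if $H-F$ has no short $u$-$v$ path, return $(e,F)$; otherwise add all elements of one such path to $F$. A returned set has at most $gk\le f$ elements, so $(e,F)$ is a violated demand. If nothing is returned, we have found $g+1$ short $u$-$v$ paths with no element in common between any two. One of them survives any $g$ faults that $e$ survives.
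\end{proof}

Theorem~\ref{thm:framework} and Lemma~\ref{lem:testers} together prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), take $t=\lceil2/\eps\rceil$ and use $\ln n\le(2/\eps)n^{\eps/2}$ and $fk\ge2$.

For (ii), put $\Lambda=\log(k(f+1))$. If $\Lambda>\log n$, the claimed ratio exceeds $n$. Otherwise let $x=\sqrt{\log n/\Lambda}\ge1$ and $t=\max\{2,\lceil x\rceil\}$, so that $x\le t\le2x$. Then
\[
\rho_t\le\sqrt n\ln n\cdot2^{t\Lambda/2+(\log n)/t}\le\sqrt n\ln n\cdot4^{\sqrt{\Lambda\log n}}.
\]

For (iii), take $t=4$. The minimum of $\rho_4=k^2(f+1)n^{3/4}\ln n$ and $n/(f+1)$ is at most their geometric mean, which is $kn^{7/8}\sqrt{\ln n}$.
\end{proof}

\section{Lower Bounds for Directed Fault-Tolerant Spanners}\label{sec:lb}

Let $\Gamma$ be a simple digraph with terminals $a$ and $b$. A \emph{$k$-bounded cut} is a set of non-terminal vertices, or a set of edges, whose removal makes the distance from $a$ to $b$ larger than $k$. Let $\mu$ be the minimum size of such a cut. We use two published results.

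\begin{theorem}[\cite{BEH10}]\label{thm:baier}
Computing $\mu$ is NP-hard for every fixed $k\ge5$ in the vertex version, and for every fixed $k\ge4$ in the edge version.
\end{theorem}

\begin{theorem}[\cite{Lee17}]\label{thm:lee}
Assume the Unique Games Conjecture. There is a constant $c_0>0$ such that, in both versions, for infinitely many fixed $k$ it is NP-hard to approximate $\mu$ in digraphs within a factor $c_0k$.
\end{theorem}

The next lemma turns any nontrivial spanner algorithm into an estimate of $\mu$.

\begin{lemma}\label{lem:reduction}
Fix $k\ge2$, $\gamma\ge1$ and $\eps\in(0,1)$. Suppose that an algorithm finds, for every digraph and every $f$, an $\lfloor f/\gamma\rfloor$-FT $k$-spanner with at most $n^{1-\eps}\opt_f$ edges. Then polynomially many calls to it suffice to compute an integer between $\mu$ and $\lceil\gamma\mu\rceil$ in polynomial time. If $\gamma=1$, all calls have $f\le n^\eps$.
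\end{lemma}
\begin{proof}
Let $\Gamma$ have $m$ vertices. We may assume that no edge enters $a$ or leaves $b$. We may also assume that $(a,b)$ is not an edge: in the vertex version there would be no cut, and in the edge version it belongs to every cut and can be accounted for separately. Finally, the case $\mu=0$ is easy to detect, so $1\le\mu\le m^2$.

Let $N=\max\{\lceil(10m)^{2/\eps}\rceil,\lceil\gamma m^2\rceil\}$. Form $G_0$ from $\Gamma$ by replacing $a$ with $N$ copies $a_1,\dots,a_N$, each with the out-neighbors of $a$, and replacing $b$ with $N$ copies $b_1,\dots,b_N$, each with the in-neighbors of $b$. Form $G$ from $G_0$ by adding all $N^2$ edges $(a_i,b_j)$. Then $2N\le n\le3N$, and $G_0$ has at most $2Nm+m^2\le3Nm$ edges.

For each $i$ and $j$, the vertices $a_i,b_j$ and the non-terminals induce a copy $\Gamma_{ij}$ of $\Gamma$ in $G_0$. No edge enters a copy of $a$ or leaves a copy of $b$. So every $a_i$-$b_j$ path in $G$, other than the direct edge, lies in $\Gamma_{ij}$. We draw two conclusions.
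\begin{itemize}
\item {\bf If $f<\mu$:} No fault set that spares the edge $(a_i,b_j)$ destroys all short $a_i$-$b_j$ paths of $\Gamma_{ij}$. Hence $G_0$ is an $f$-FT $k$-spanner of $G$. The output of the algorithm on $(G,f)$ has at most $(3N)^{1-\eps}\cdot3Nm\le9mN^{2-\eps}<N^2$ edges.
\item {\bf If $\lfloor f/\gamma\rfloor\ge\mu$:} Failing a minimum $k$-bounded cut of $\Gamma_{ij}$ leaves the direct edge as the only short $a_i$-$b_j$ path. So every $\lfloor f/\gamma\rfloor$-FT $k$-spanner contains all edges $(a_i,b_j)$, and the output has at least $N^2$ edges.
\end{itemize}
Run the algorithm for $f=1,\dots,\lceil\gamma m^2\rceil$, and take the least $f$ for which the output has at least $N^2$ edges. By the two cases it lies between $\mu$ and $\lceil\gamma\mu\rceil$. For $\gamma=1$ we have used only values $f\le m^2\le n^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
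With $\gamma=1$, Lemma~\ref{lem:reduction} computes $\mu$ exactly, and (a) follows from Theorem~\ref{thm:baier}. For (b), let $c=c_0/2$ and consider the values $k\ge1/c$ given by Theorem~\ref{thm:lee}. With $\gamma=ck\ge1$, Lemma~\ref{lem:reduction} approximates $\mu$ within a factor $\gamma+1\le c_0k$.
\end{proof}

\end{document}
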